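\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[Non-rectangular constrained Willmore tori]{An elementary construction of non-rectangular constrained Willmore tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heller and Ndiaye showed that the homogeneous tori near the Clifford torus deform into $(1,2)$-equivariant constrained Willmore tori of non-rectangular conformal class, along which the first Lagrange multiplier decreases. We give a short proof. The surfaces are written down by quadratures in terms of a real quadratic polynomial, and their Lagrange multipliers are explicit in its coefficients. The theorem then follows from one residue computation at the Clifford torus.
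\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The Willmore energy of an immersion $f$ of a closed surface into $S^3$ is the M\"obius invariant quantity
\[
\W(f)=\int (H^2+1)\,dA .
\]
Willmore \cite{Wil} conjectured that the Clifford torus has the least energy among all tori, and Marques and Neves \cite{MarNev} proved it. One can ask for the least energy in each conformal class separately. Let $\Pi(f)=\Pi^1(f)+i\Pi^2(f)$ be the point of the upper half plane representing the conformal class of a marked immersed torus. We write $(a,b)$ for the class $a+ib$. The torus is \emph{constrained Willmore}, with \emph{Lagrange multipliers} $\alpha,\beta\in\R$, if
\begin{equation}\label{EL}
\delta\W=\alpha\,\delta\Pi^1+\beta\,\delta\Pi^2 ,
\end{equation}
see \cite{BoPePi}. It is \emph{non-degenerate} if $\delta\Pi$ is surjective, and then $\alpha$ and $\beta$ are unique.

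Kuwert and Sch\"atzle \cite{KuwSch} showed that a minimizer exists in every class whose infimum energy is below $8\pi$. For rectangular classes $(0,b)$ with $b$ near $1$, Ndiaye and Sch\"atzle \cite{NdiSch} identified the minimizers as the homogeneous tori, that is, the products of two circles with radii $r$ and $s$, where
\[
r^2+s^2=1,\qquad b=s/r .
\]
Heller and Ndiaye constructed candidates for nearby non-rectangular classes in \cite{HelNdi2}, and proved in \cite{HelNdi1} that they are minimizers. The candidates are \emph{$(1,2)$-equivariant}, meaning invariant under the rotations $\operatorname{diag}(e^{iy},e^{2iy})$ of $S^3\subset\C^2$. In this paper we give a new proof of the main theorem of \cite{HelNdi2}, in the following form.

\begin{The}[Main Theorem]\label{main}
There are $\varepsilon>0$ and a family of embedded $(1,2)$-equivariant constrained Willmore tori $f_{(a,b)}$ of conformal class $(a,b)$, defined for $0\le a<\varepsilon$ and $|b-1|<\varepsilon$ and real analytic in $(\sqrt a,b)$, with the following properties.
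\begin{itemize}
\item The torus $f_{(0,b)}$ is the homogeneous torus
\begin{equation}\label{fb}
\begin{split}
f^b\colon\ \R^2\big/\Big(\Z\,(0,2\pi)\oplus\Z\,\tfrac{2\pi}{s^2+4r^2}(rs,2r^2)\Big)&\longrightarrow S^3,\\
(x,y)&\longmapsto\Big(s\,e^{i(y-2\frac rs x)},\ r\,e^{i(2y+\frac sr x)}\Big).
\end{split}
\end{equation}
\item For $a>0$ the torus $f_{(a,b)}$ is non-degenerate, and $f_{(a,b)}\to f^b$ smoothly as $a\to0$.
\item With $\vec n$ the unit normal of $f^b$ and a constant $C_b>0$,
\[
\big\langle\partial_{\sqrt a}f_{(a,b)}\big|_{a=0},\vec n\big\rangle=C_b\sin\Big(\big(\tfrac sr+4\tfrac rs\big)x\Big).
\]
\item The Lagrange multipliers extend real analytically to $a=0$ and satisfy $\partial_a\alpha_{(a,b)}<0$. As $a\searrow0$,
\[
\alpha_{(a,b)}\nearrow\hat\alpha^b>0\qquad\text{and}\qquad\beta_{(a,b)}\longrightarrow\beta^b,
\]
where $\beta^b=\pi^2(1-b^{-2})$ is the $\Pi^2$-Lagrange multiplier of $f^b$.
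\end{itemize}
At $(a,b)=(0,1)$ one has $\alpha=10\pi^2$ and $\partial_a\alpha=-\frac{78}{5}\pi^2$.
\end{The}

\begin{Rem}
We do not need to exclude $b=1$. Two further details differ from the wording of \cite[Theorem 1.1]{HelNdi2}.

First, the factor $C_b$ is suppressed in the statement there, although an unspecified constant appears in Step 3 of the proof. The factor becomes $1$ if one differentiates with respect to $C_b\sqrt a$. With respect to $\sqrt a$ its value is forced, see Remark \ref{amplitude}.

Second, the two radii in \eqref{fb} are printed there in the opposite order, which makes the map non-conformal for $b\ne1$. Our formula agrees, up to an isometry of $S^3$, with the one in the appendix of \cite{HelNdi2}. Remark \ref{marking} shows that the theorem holds for the printed order too.
\end{Rem}

The proof in \cite{HelNdi2}, which is the only one we know of, starts from constrained elastic curves on $S^2$, parametrized by Weierstrass functions \cite{Hel2}. It passes to the associated family of their Hopf cylinders, and closes up the resulting surfaces as the period lattice degenerates. The uniqueness theorem of \cite{NdiSch} is then used to see which conformal classes occur. The monotonicity of $\alpha$ comes from a second order analysis combined with stability computations based on \cite{KuwLor}.

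We keep two ideas from this line of work. One is Heller's conformal parametrization of equivariant surfaces \cite{Hel1}. The other is the ansatz of \cite{HelNdi2}, going back to \cite{Hel1}, that the conformal Hopf differential should move on an affine line. Our observation is that this ansatz can be integrated directly. If $1/w$ is the speed of the orbits, it leads to
\[
w_x^2=(1-w^2)(4w^2-1)-Q(w)^2
\]
with a quadratic polynomial $Q$, and \emph{every} such $Q$ gives a solution of the Euler--Lagrange equation, with explicit multipliers. (Describing helicoidal surfaces in $S^3$ by quadratures through a momentum function such as $Q$ is a known method, see \cite{Cas}.) The three coefficients of $Q$ have to satisfy three equations: one closes the surface and two prescribe its conformal class. Written as contour integrals, these equations are regular at the Clifford torus, and their linearization is a residue. Solving this $3\times3$ linear system gives the existence of the family, its normal variation and the sign of $\partial_a\alpha$. No result of \cite{HelNdi1,HelNdi2} is used.

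Section \ref{prelim} recalls the first variations of $\W$ and $\Pi$. In Section \ref{cylinders} we attach a cylinder to each polynomial $Q$. Section \ref{tori} proves Theorem \ref{main} in four steps:
\begin{enumerate}
\item solving the period problem,
\item closing the cylinders to tori of class $(a,b)$,
\item computing the normal variation,
\item differentiating the Lagrange multipliers.
\end{enumerate}

\section{Preliminaries}\label{prelim}

We orient the $(x,y)$-plane by the complex coordinate $\zeta=y+ix$. The opposite orientation would replace the class $(a,b)$ by $(-a,b)$. Let $f$ be a conformal immersion into $S^3$, with induced metric $w^{-2}(dx^2+dy^2)$, unit normal $\vec n$, second fundamental form $\II$ and mean curvature $H=\frac12w^2(\II_{xx}+\II_{yy})$. Its \emph{conformal Hopf differential} is the function
\[
q=\tfrac14\,w\,(\II_{xx}-\II_{yy}-2i\,\II_{xy}).
\]
The trace-free part of $\II$ has squared norm $|\mathring{\II}|^2=8w^2|q|^2$. If $f$ is defined on the torus $\C/(\Z\omega_1\oplus\Z\omega_2)$, marked by the positively oriented basis $\omega_1,\omega_2$, then $\Pi(f)=\omega_2/\omega_1$. The next lemma is standard (compare \cite{BoPePi,KuwLor}). We include the proof to fix the constants.

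\begin{Lem}\label{variation}
For a normal variation $\varphi\,\vec n$ of such a torus,
\begin{equation}\label{first}
\begin{split}
\delta\W&=\iint\big(H_{xx}+H_{yy}+8|q|^2H\big)\,\varphi\,dx\,dy,\\
\delta\Pi&=-\frac{4i}{\omega_1^2}\iint q\,w\,\varphi\,dx\,dy .
\end{split}
\end{equation}
Hence $f$ is non-degenerate if $\Re q$ and $\Im q$ are linearly independent. If
\begin{equation}\label{ELq}
H_{xx}+H_{yy}+8|q|^2H=w\,\Im(\lambda q)
\end{equation}
for a constant $\lambda\in\C$, then $f$ is constrained Willmore with $\alpha-i\beta=\frac14\lambda\,\omega_1^2$.
\end{Lem}

\begin{proof}
From $2\,\delta H=\Delta\varphi+(|\II|^2+2)\varphi$ and $\delta(dA)=-2H\varphi\,dA$ we get $\delta\W=\int(\Delta H+|\mathring{\II}|^2H)\varphi\,dA$, which is the first formula.

The metric varies by $-2\varphi\,\II$. So to first order in the variation parameter $t$ it is conformal to $|d\zeta+t\mu\,d\bar\zeta|^2$, with $\mu=2qw\varphi$. The holomorphic $1$-form $d\zeta$ therefore varies by a closed form $\sigma\,d\zeta+\mu\,d\bar\zeta$, for some function $\sigma$. A closed form on a flat torus has the same periods as its average. Thus $\delta\omega_j=\langle\sigma\rangle\omega_j+\langle\mu\rangle\bar\omega_j$, where the brackets denote mean values, and
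\[
\delta\Pi=\langle\mu\rangle\,\frac{\omega_1\bar\omega_2-\bar\omega_1\omega_2}{\omega_1^2}=-\frac{2i}{\omega_1^2}\iint\mu\,dx\,dy .
\]
The last two assertions follow, since tangential variations change neither $\W$ nor $\Pi$, and the right hand side of \eqref{EL} is $\Re\big((\alpha-i\beta)\,\delta\Pi\big)$.
\end{proof}

\section{Constrained Willmore cylinders from quadratic polynomials}\label{cylinders}

For real $c_0,c_1,c_2$ put
\[
P(w)=(1-w^2)(4w^2-1),\qquad Q(w)=c_0+c_1w+c_2w^2,\qquad R=P-Q^2 .
\]
A prime denotes the derivative with respect to $w$. Let $w=w(x)$ be a function $\R\to(\frac12,1)$ with
\begin{equation}\label{ode}
w_x^2=R(w),\qquad w_{xx}=\tfrac12R'(w).
\end{equation}
Define $\rho(x)\in(0,\frac\pi2)$ and $\theta_1(x),\theta_2(x)$ by $\theta_1(0)=\theta_2(0)=0$ and
\[
\cos^2\rho=\frac{4w^2-1}{3w^2},\quad \sin^2\rho=\frac{1-w^2}{3w^2},\quad
\partial_x\theta_1=\frac{2Q}{4w^2-1},\quad \partial_x\theta_2=\frac{Q}{1-w^2}.
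\]
Our surfaces are the $(1,2)$-equivariant maps
\begin{equation}\label{f}
f(x,y)=\big(\cos\rho\;e^{i(y-\theta_1)},\ \sin\rho\;e^{i(2y+\theta_2)}\big)\in S^3 .
\end{equation}

\begin{Pro}\label{cyl}
The map $f$ is a conformal immersion with metric $w^{-2}(dx^2+dy^2)$. If $w$ is not constant, then
\[
H=-c_0-\tfrac12c_1w,\qquad 4q=Q'(w)+4iw,
\]
and $f$ satisfies \eqref{ELq} with
\begin{equation}\label{lambda}
\lambda=5c_2-8c_0+i\,(c_1^2-4c_0c_2-10).
\end{equation}
\end{Pro}

\begin{proof}
We omit the two phase factors of \eqref{f} from all vectors. Since $\cos^2\rho+4\sin^2\rho=w^{-2}$, the vectors
\[
e_0=(-\sin\rho,\cos\rho),\qquad e_1=iw\,(-2\sin\rho,\cos\rho),\qquad e_2=iw\,(\cos\rho,2\sin\rho)
\]
form an orthonormal frame of $TS^3$ along $f$. The definition of $\rho$ gives
\begin{equation}\label{rho}
3w^2\sin\rho\cos\rho=\sqrt P,\qquad \frac{d\rho}{dw}=-\frac1{w\sqrt P},
\end{equation}
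and therefore
\[
f_x=\frac{Qe_1-w_xe_0}{w\sqrt P},\qquad f_y=\frac{e_2}{w}.
\]
As $Q^2+w_x^2=P$, the metric is as claimed, and $\vec n=(Qe_0+w_xe_1)/\sqrt P$ is a unit normal.

We have $f_{yy}=-(\cos\rho,4\sin\rho)$ and $f_{xy}=Jf_x$, where $J=\operatorname{diag}(i,2i)$ is skew and $\langle Je_1,e_0\rangle=-2w$. Hence
\[
\II_{yy}=-Q/w^2,\qquad \II_{xy}=-2 .
\]
The Codazzi equation $\partial_x\II_{yy}-\partial_y\II_{xy}=-2Hw_x/w^3$ now gives $2H=wQ'-2Q=-2c_0-c_1w$ wherever $w_x\neq0$. This set is dense because $w$ is analytic and not constant. It follows that $\II_{xx}-\II_{yy}=2(H+Q)/w^2=Q'/w$, which is the formula for $q$.

Finally, \eqref{ode} and the identity $2c_1Q-(2c_0+c_1w)Q'=(c_1^2-4c_0c_2)w$ yield
\begin{align*}
4\big(H_{xx}+8|q|^2H\big)&=-c_1(10w-16w^3-2QQ')-(Q'^2+16w^2)(2c_0+c_1w)\\
&=w\big[(c_1^2-4c_0c_2)\,Q'-10c_1-32c_0w\big]\\
&=w\big[(c_1^2-4c_0c_2-10)\,Q'+4w\,(5c_2-8c_0)\big].
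\end{align*}
The last expression is $4w\Im(\lambda q)$.
\end{proof}

Suppose that $w$ has period $L$, and put
\begin{equation}\label{periods}
Y=\theta_1(L)=\int_0^L\frac{2(1-w^2)Q}{P}\,dx,\qquad \Psi=2\theta_1(L)+\theta_2(L)=\int_0^L\frac{3Q}{P}\,dx .
\end{equation}
The translation by $(L,Y)$ fixes the first component of $f$ and multiplies the second by $e^{i\Psi}$. If $\Psi=2\pi$, then $f$ descends to the torus whose lattice, in the coordinate $\zeta$, is generated by $2\pi$ and $Y+iL$. We mark this torus by
\[
\omega_1=Y+iL,\qquad \omega_2=2\omega_1-2\pi .
\]
For $f^b$ these periods are the circles of radius $r$ and $s$. Since $\omega_2/\omega_1=2-2\pi/\omega_1$, we obtain a torus of class $\tau=a+ib$ as soon as
\begin{equation}\label{closing}
\Psi=2\pi,\qquad Y+iL=\frac{2\pi}{2-\tau}.
\end{equation}

\section{$(1,2)$-Equivariant tori deforming the homogeneous tori}\label{tori}

We now prove Theorem \ref{main}. Throughout, $(a,b)$ lies in a neighborhood of $(0,1)$, which we shrink when necessary.

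\subsection{Step 1: Solving the period problem}
Put
\[
w_b=\sqrt{\frac{b^2+1}{b^2+4}},\qquad \nu_b=b+\frac4b=\frac sr+4\,\frac rs ,
\]
and let $Q_b$ be the second order Taylor polynomial at $w_b$ of $\sqrt{P(w)+\nu_b^2(w-w_b)^2}$. Then
\begin{equation}\label{Qb}
Q_b(w_b)=\sqrt{P(w_b)}=\frac3{\nu_b},\qquad Q_b^2-P=\nu_b^2(w-w_b)^2+O\big((w-w_b)^3\big).
\end{equation}
So for $Q=Q_b$ the constant $w_b$ solves \eqref{ode}. It gives $\cos\rho=s$, $\theta_1=2x/b$ and $\theta_2=bx$, so that \eqref{f} is the map $f^b$.

For $b=1$ we have $w_1^2=\frac25$ and $\nu_1=5$. In the variable $u$ defined by $w=w_1(1+u)$,
\begin{equation}\label{clifford}
\begin{gathered}
25P=9+36u-46u^2-64u^3-16u^4,\qquad 5Q_1=3+6u+28u^2,\\
Q_1^2-P=(5w_1u)^2D,\qquad\text{where}\quad D=1+\tfrac85u+\tfrac{16}5u^2 .
\end{gathered}
\end{equation}

Fix a small circle $\gamma$ about $w_1$ in the complex $w$-plane, such that $P$ and $D$ have no zeros on or inside $\gamma$. For $Q$ near $Q_1$ the polynomial $Q^2-P$ has exactly two zeros inside $\gamma$, counted with multiplicity, and is positive at the two real points of $\gamma$. It therefore has a single-valued square root along $\gamma$. We take the one that is positive at the right hand real point. For $g$ holomorphic on the closed disc and real on the real axis, the number
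\[
I(g)=\frac1i\oint_\gamma\frac{g\,dw}{\sqrt{Q^2-P}}
\]
is real. Define
\[
L=I(1),\qquad Y=I\big(2(1-w^2)Q/P\big),\qquad \Psi=I(3Q/P).
\]
These are real analytic functions of the coefficients of $Q$, on a full neighborhood of $Q_1$. We evaluate them in two cases.

If the two zeros $w_-<w_+$ are real and distinct, then \eqref{ode} has a periodic solution oscillating between them. Shrinking $\gamma$ onto $[w_-,w_+]$ gives $I(g)=2\int_{w_-}^{w_+}g\,dw/\sqrt R$, which is the integral of $g(w(x))$ over one period. So $L$ is the period, and $Y,\Psi$ agree with \eqref{periods}.

If $Q=Q_b$, then \eqref{Qb} and the residue theorem give $I(g)=2\pi g(w_b)/\nu_b$. Thus
\[
(L,Y,\Psi)=\frac{2\pi}{\nu_b}\Big(1,\frac2b,\nu_b\Big),
\]
which says that $Q_b$ solves \eqref{closing} for $\tau=ib$.

\begin{Pro}\label{solve}
For $(a,b)$ near $(0,1)$, the equations \eqref{closing} have a unique solution $Q_{(a,b)}$ near $Q_1$. It is real analytic in $(a,b)$, it satisfies $Q_{(0,b)}=Q_b$, and
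\begin{equation}\label{Qdot}
\partial_aQ_{(a,b)}\big|_{(0,1)}=-\tfrac52-u-\tfrac{12}5u^2 .
\end{equation}
\end{Pro}

\begin{proof}
Under a variation $\dot Q$ of $Q$, the functions $(Q^2-P)^{-1/2}$ and $\frac QP(Q^2-P)^{-1/2}$ vary by $-Q\dot Q\,(Q^2-P)^{-3/2}$ and $-\dot Q\,(Q^2-P)^{-3/2}$ respectively. Hence
\[
(\dot L,\dot Y,\dot\Psi)=i\oint_\gamma\big(Q,\ 2-2w^2,\ 3\big)\,\frac{\dot Q\,dw}{(Q^2-P)^{3/2}} .
\]
Take $Q=Q_1$ and expand $\dot Q\,D^{-3/2}=h_0+h_1u+h_2u^2+\cdots$. The map $\dot Q\mapsto(h_0,h_1,h_2)$ is a linear isomorphism. By \eqref{clifford} and the residue theorem, the integral above is $-\frac{\pi}{25}$ times the coefficient of $u^2$ in
\[
\tfrac15\big(3+6u+28u^2,\ 6-8u-4u^2,\ 15\big)\,(h_0+h_1u+h_2u^2).
\]
That is,
\begin{equation}\label{jacobian}
\begin{pmatrix}\dot L\\ \dot Y\\ \dot\Psi\end{pmatrix}
=-\frac{\pi}{125}\begin{pmatrix}28&6&3\\-4&-8&6\\0&0&15\end{pmatrix}
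\begin{pmatrix}h_0\\h_1\\h_2\end{pmatrix}.
\end{equation}
The matrix is invertible. The inverse function theorem gives existence, uniqueness and analyticity of $Q_{(a,b)}$, and uniqueness gives $Q_{(0,b)}=Q_b$.

Differentiating \eqref{closing} with respect to $a$ at $\tau=i$, we find $\dot\Psi=0$ and $\dot Y+i\dot L=\frac{2\pi}{25}(3+4i)$. By \eqref{jacobian} this means
\[
h_2=0,\qquad 28h_0+6h_1=-40,\qquad 4h_0+8h_1=30,
\]
so $h_0=-\frac52$ and $h_1=5$. Multiplying $-\frac52+5u$ by $D^{3/2}=1+\frac{12}5u+\frac{144}{25}u^2+\cdots$ and keeping the terms of degree at most two gives \eqref{Qdot}.
\end{proof}

For later use we rewrite $Q_1$ and \eqref{Qdot} in the variable $w$. A dot now denotes $\partial_a$ at $(0,1)$:
\begin{equation}\label{coeff}
(c_0,c_1,c_2)=\big(5,\,-5\sqrt{10},\,14\big),\qquad
(\dot c_0,\dot c_1,\dot c_2)=\big(-\tfrac{39}{10},\,\tfrac{19}{10}\sqrt{10},\,-6\big).
\end{equation}

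\subsection{Step 2: The tori and their conformal classes}
Let $Q=Q_{(a,b)}$ and $R=P-Q^2$. The number $R(w_b)$ is an analytic function of $(a,b)$ that vanishes for $a=0$. By \eqref{Qdot} its $a$-derivative at $(0,1)$ is $-2\cdot\frac35\cdot(-\frac52)=3$. Hence
\[
R(w_b)=a\,m(a,b)^2
\]
with an analytic function $m>0$, and $m(0,1)=\sqrt3$. For $a=t^2$ and $t\ge0$, let $w$ be the solution of
\begin{equation}\label{ivp}
w_{xx}=\tfrac12R'(w),\qquad w(0)=w_b,\qquad w_x(0)=-t\,m(t^2,b).
\end{equation}
Then $w_x^2=R(w)$. Let $f_{(a,b)}$ be the corresponding map \eqref{f}.

For $a=0$ we have $w\equiv w_b$ and $f_{(0,b)}=f^b$. For $a>0$ the polynomial $R$ is positive at $w_b$ and negative at the two real points of $\gamma$. Its two zeros inside $\gamma$ are therefore real and simple, and $w$ oscillates between them. Since \eqref{closing} holds, $f_{(a,b)}$ is a torus of class $(a,b)$. It is constrained Willmore by Proposition \ref{cyl} and Lemma \ref{variation}. It is non-degenerate, because $c_1\ne0$ by \eqref{coeff}, so that $\Re(4q)=c_1+2c_2w$ and $\Im(4q)=4w$ are linearly independent.

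The data of \eqref{ivp} and the periods $\omega_1,\omega_2$ are analytic in $(t,b)$, also at $t=0$. We identify the domains with a fixed torus by the real linear maps that match the markings. Then $f_{(a,b)}$ is real analytic jointly in $(\sqrt a,b)$ and the point of the torus. In particular $f_{(a,b)}\to f^b$ smoothly as $a\to0$. All members of the family are $C^1$-close to the embedding $f^1$, and so they are embedded. This proves the first two items of Theorem \ref{main}.

\subsection{Step 3: The normal variation at $f^b$}
The polynomial $R$ depends on $t$ only through $t^2$. By \eqref{Qb} and \eqref{ivp}, the function $v=\partial_tw|_{t=0}$ therefore satisfies
\[
v_{xx}=-\nu_b^2v,\qquad v(0)=0,\qquad v_x(0)=-m(0,b),
\]
so $v=-m(0,b)\,\nu_b^{-1}\sin(\nu_bx)$. The normal of $f^b$ is $e_0$, the direction of increasing $\rho$, and variations of $\theta_1$ and $\theta_2$ are tangential. By \eqref{rho} and \eqref{Qb},
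\[
\big\langle\partial_tf_{(t^2,b)}\big|_{t=0},\vec n\big\rangle=-\frac{v}{w_b\sqrt{P(w_b)}}=\frac{m(0,b)}{3w_b}\,\sin(\nu_bx).
\]
This is the third item, with $C_b=m(0,b)/(3w_b)$.

\begin{Rem}\label{amplitude}
We have $C_1=\sqrt{5/6}$. Formula \eqref{first} in curvature line coordinates shows that $\delta\Pi^1=0$ at $f^b$. So the normal variation $\varphi$ of any family through $f^b$ that is $C^2$ in $\sqrt a$ and has $\Pi^1=a$ satisfies $\delta^2\Pi^1(\varphi,\varphi)=2$. Hence, up to sign, $C_b\sin(\nu_bx)$ is the only multiple of $\sin(\nu_bx)$ that can occur.
\end{Rem}

\subsection{Step 4: Monotonicity of the Lagrange multiplier}
By Lemma \ref{variation} and \eqref{closing}, the multipliers of $f_{(a,b)}$ for $a>0$ are
\begin{equation}\label{multipliers}
\alpha_{(a,b)}-i\beta_{(a,b)}=\frac{\pi^2\lambda}{(2-\tau)^2},
\end{equation}
where $\lambda$ is given by \eqref{lambda} in terms of the coefficients of $Q_{(a,b)}$. The right hand side is analytic in $(a,b)$ on a full neighborhood of $(0,1)$. At that point \eqref{coeff} gives
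\begin{align*}
\lambda&=30-40i=10\,(2-i)^2,\\
\dot\lambda&=-30+\tfrac{156}5+i\big(-190+\tfrac{1092}5+120\big)=\tfrac15\,(6+742i).
\end{align*}
Therefore $\alpha_{(0,1)}=10\pi^2$, $\beta_{(0,1)}=0$ and
\begin{equation}\label{alphadot}
\dot\alpha-i\dot\beta=\pi^2\Big(\frac{6+742i}{5\,(3-4i)}+\frac{20}{2-i}\Big)=\pi^2\Big(-\frac{78}5+22i\Big).
\end{equation}
By continuity, $\alpha>0$ and $\partial_a\alpha<0$ near $(0,1)$. So $\alpha_{(a,b)}$ increases strictly to $\hat\alpha^b:=\alpha_{(0,b)}>0$ as $a\searrow0$.

Letting $a\to0$ in \eqref{EL} shows that $f^b$ satisfies this equation with multipliers $\alpha_{(0,b)}$ and $\beta_{(0,b)}$. Test it with the variation through homogeneous tori, along which $\Pi=ib$ and $\W=\pi^2(b+1/b)$. This gives $\beta_{(0,b)}=\pi^2(1-b^{-2})=\beta^b$, and completes the proof of Theorem \ref{main}. \qed

\begin{Rem}\label{marking}
Interchanging $\omega_1$ and $\omega_2$ and reversing the orientation replaces $\tau$ by $\tilde\tau=\tilde a+i\tilde b=1/\bar\tau$. The multipliers become $\tilde\alpha-i\tilde\beta=-(\alpha+i\beta)/\tilde\tau^2$. Here $a=\tilde a/|\tilde\tau|^2$, and at $\tilde\tau=i$ one finds $\tilde\alpha=\alpha$ and $\partial_{\tilde a}\tilde\alpha=\partial_a\alpha$. So Theorem \ref{main} also holds for a family starting at $f^{1/b}$ instead of $f^b$. After a linear change of variables, $f^{1/b}$ is the map \eqref{fb} with its two radii interchanged. In both cases the argument of the sine is the phase of the second component minus twice the phase of the first.
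\end{Rem}

\begin{Rem}
The limit multiplier has a closed form, which the proof did not need. One checks from \eqref{Qb} that
\[
b^3Q_b=b^4+2b^2+2-(b^2+4)^2w_b\,w+(6b^2+8)\,w^2 ,
\]
and then \eqref{multipliers} gives
\[
\hat\alpha^b=\pi^2\Big(\frac4b+\frac6{b^3}\Big).
\]
The value $\hat\alpha^1=10\pi^2$ is the stability threshold of the Clifford torus found in \cite{HelNdi1}. Moreover $\partial_b\hat\alpha^b=-22\pi^2$ at $b=1$. This equals $\dot\beta$ in \eqref{alphadot}, as it must, since $(\alpha,\beta)$ is the gradient of $\W(f_{(a,b)})$.
\end{Rem}

\begin{thebibliography}{HelNdi2}

\bibitem[BoPePi]{BoPePi} C.~Bohle, G.~P.~Peters, U.~Pinkall. Constrained Willmore surfaces, {\em Calc. Var. Partial Differential Equations}, {\bf 32} (2008), pp 263--277.

\bibitem[CaCaCa]{Cas} I.~Castro, I.~Castro-Infantes, J.~Castro-Infantes. Helicoidal minimal surfaces in the 3-sphere: An approach via spherical curves, arXiv:2303.08043.

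\bibitem[Hel1]{Hel1} L.~Heller. Equivariant constrained Willmore tori in the 3-sphere, {\em Math. Z.}, {\bf 278} (2014), pp 955--977.

\bibitem[Hel2]{Hel2} L.~Heller. Constrained Willmore tori and elastic curves in 2-dimensional space forms, {\em Comm. Anal. Geom.}, {\bf 22} (2014), pp 343--369.

\bibitem[HelNdi1]{HelNdi1} L.~Heller, C.~B.~Ndiaye. First explicit constrained Willmore minimizers of non-rectangular conformal class, arXiv:1710.00533.

\bibitem[HelNdi2]{HelNdi2} L.~Heller, C.~B.~Ndiaye. Candidates for non-rectangular constrained Willmore minimizers, arXiv:1902.09572.

\bibitem[KuwLor]{KuwLor} E.~Kuwert, J.~Lorenz. On the stability of the CMC Clifford tori as constrained Willmore surfaces, {\em Ann. Global Anal. Geom.}, {\bf 44} (2013), pp 23--42.

\bibitem[KuwSch]{KuwSch} E.~Kuwert, R.~Sch\"atzle. Minimizers of the Willmore functional under fixed conformal class, {\em J. Differential Geom.}, {\bf 93} (2013), pp 471--530.

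\bibitem[MarNev]{MarNev} F.~C.~Marques, A.~Neves. Min-max theory and the Willmore conjecture, {\em Ann. of Math.}, {\bf 179} (2014), pp 683--782.

\bibitem[NdiSch]{NdiSch} C.~B.~Ndiaye, R.~M.~Sch\"atzle. New examples of conformally constrained Willmore minimizers of explicit type, {\em Adv. Calc. Var.}, {\bf 8} (2015), pp 291--319.

\bibitem[Wil]{Wil} T.~J.~Willmore. Note on embedded surfaces, {\em An. \c{S}tiin\c{t}. Univ. ``Al. I. Cuza'' Ia\c{s}i Sec\c{t}. I a Mat.}, {\bf 11} (1965), pp 493--496.

\end{thebibliography}

\end{document}
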